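\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\mcG}{\mathbb G}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{The exact topological condition for partial regularity of rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
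\noindent Let $\Gamma$ be a boundary component of a bounded domain $\Omega\subset\R^m$, $m\ge2$, of class $C^0$. It is shown that the topology forces $\Gamma$ to be Lipschitz near some point if and only if the region enclosed by $\Gamma$ has nonzero Euler characteristic. When this number vanishes, an arbitrarily small isotopy makes $\Gamma$ nowhere Lipschitz, while keeping it locally a graph with any prescribed modulus of continuity weaker than Lipschitz. When it does not vanish and $m\ge3$, the Lipschitz points can be confined to an arbitrarily small ball. This settles a problem of Ball and Zarnescu for $m\geq4$, and shows that their theorem for $m=3$ fails, precisely for components that are tori. The subsets of $\Sph^{m-1}$ that can contain the pseudonormals of $\Gamma$ are also determined, for every isotopy class.
\end{abstract}

\section{Introduction}

In this paper we determine when the topology of a bounded domain $\Omega\subset\R^m$, $m\ge2$, of class $C^0$ forces part of its boundary to be Lipschitz.

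A connected open set $\Omega$ is \emph{of class $C^0$} if each $P\in\partial\Omega$ is the origin of orthonormal coordinates $(y',y_m)$ in which
\begin{equation}\label{graph}
\Omega\cap B(P,\delta)=\{y: y_m>f(y'),\ |y|<\delta\}
\end{equation}
for some $\delta>0$ and some continuous $f:\R^{m-1}\to\R$. Following Ball \& Zarnescu \cite{BZ}, we then call the unit vector along the $y_m$-axis a \emph{pseudonormal} at $P$ (with respect to $B(P,\delta)$). We call $P$ a \emph{Lipschitz point} if \eqref{graph} holds for some coordinates and some $\delta$ with $f$ Lipschitz.

Ball \& Zarnescu discovered that boundedness can force Lipschitz points to exist. They proved this for $m=2$, and for all $m$ when the Euler characteristic $\chi(\Omega)$ is nonzero \cite[Theorems 7.1, 7.2]{BZ}. They stated that it holds for every boundary component when $m=3$ \cite[Theorem 7.3]{BZ}, and left open the case $m\ge4$, $\chi(\Omega)=0$ \cite[Remark 7.2]{BZ}. We know of no later progress on this problem.

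We solve it in all dimensions and for every isotopy class of domains. Let $\Gamma$ be a component of $\partial\Omega$ and $W_\Gamma$ the bounded component of $\R^m\setminus\Gamma$. Our main result (Theorem \ref{main}) is the following alternative.
\begin{itemize}
\item If $\chi(W_\Gamma)\ne0$, then $\Gamma$ has Lipschitz points. For $m\ge3$, however, an arbitrarily small isotopy confines them to a given small ball.
\item If $\chi(W_\Gamma)=0$, then an arbitrarily small isotopy takes $\Omega$ to a domain of class $C^0$ for which this component has no Lipschitz point.
\end{itemize}
The new boundary components can be taken to be locally graphs that are H\"older continuous with every exponent less than one. The existence of Lipschitz points when $\chi(W_\Gamma)\neq0$ is in essence the argument of \cite{BZ}, applied to one component at a time; the two constructions are new.

In particular, for every $m\ge3$ there is a bounded domain of class $C^0$, homeomorphic to $\Sph^1\times\R^{m-1}$, without Lipschitz points. For $m=3$ this contradicts \cite[Theorem 7.3]{BZ}. We locate the faulty step of its proof in Remark \ref{error}, and give an explicit counterexample to that step in Example \ref{torus}.

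The same construction completes the study of pseudonormal fields in \cite[Section 6]{BZ}. There it is shown that such fields are surjective if $\chi(\Omega)\ne0$ and, following an observation of Lackenby, that on a round torus their image may lie in a thin band. We prove (Theorem \ref{directions}) that if $\chi(W_\Gamma)=0$, then after an isotopy there is a continuous pseudonormal field with values in $A\subset\Sph^{m-1}$ exactly when some path component of $A$ meets every open hemisphere.

The idea is to deform $\Gamma$ until it is covered by patches, each transverse to a fixed direction, with no point lying in three patches. For $m\ge3$ there is then, near each point, a direction orthogonal to all those in use. The boundary can be made to oscillate in that direction without ceasing to be a graph.

We close by describing the related work from which our methods come. The oscillations in Section \ref{sec:grad} are a form of Gromov's convex integration \cite{Gromov}. Following a homotopy of normal fields in small steps, on a set that shrinks at each step, is the scheme used by Eliashberg \& Mishachev \cite[Section 2.2]{EM} to deduce Gromov's directed embedding theorem from holonomic approximation; see also \cite{RS,MT}. That theorem concerns open manifolds. The normal of a closed embedded hypersurface takes every value, and results in the closed case allow self-intersections (Gromov \cite{Gromov}, Ghomi \cite{Ghomi}) or wrinkles \cite{EMw}. We keep the hypersurface embedded and constrain a transverse field instead of the normal. Proposition \ref{follow} also resembles Alberti's Lusin theorem for gradients \cite{Alberti}, with an exceptional set having small components rather than small measure. Section \ref{sec:rough} adapts the category argument of Banach and Mazurkiewicz for nowhere differentiable functions. The only results that we quote are two facts from \cite{BZ}, stated below, and textbook material.

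\section{Pseudonormals and deformations}\label{sec:pre}

Throughout, $\Omega\subset\R^m$ is a bounded domain of class $C^0$ and $\Gamma$ is one of the finitely many components of $\partial\Omega$. We write $\mcG(P)$ for the set of pseudonormals at $P$, and $\mcG(\Gamma)=\bigcup_{P\in\Gamma}\mcG(P)$. A pseudonormal at $P$ is also one at all nearby boundary points, and finitely many pseudonormals at $P$ are so with respect to a common ball. We use the following facts.

\begin{itemize}
\item[(A)] \cite[Lemmas 2.1, 2.2]{BZ} A convex combination of pseudonormals at $P$ with respect to a given ball is nonzero, and its normalization is a pseudonormal at $P$ with respect to that ball.
\item[(B)] \cite[Proposition 3.1 and its proof, Theorem 5.1]{BZ} There is a continuous $\rho_\Omega:\R^m\to\R$, smooth off $\partial\Omega$ and comparable to the signed distance to $\partial\Omega$ (positive in $\Omega$), with the following properties. If $n\in\mcG(P)$, then $n\cdot\nabla\rho_\Omega>0$ at all points off $\partial\Omega$ near $P$. For small $t\neq0$ the domain $\Omega_t=\{\rho_\Omega>t\}$ is smooth. There are homeomorphisms $\Phi_t$ of $\R^m$, defined for small $|t|$ and jointly continuous in $(t,x)$, such that $\Phi_0=\mathrm{id}$, $\Phi_t(\Omega)=\Omega_t$, and $\Phi_t(x)=x$ whenever $|\rho_\Omega(x)|>3|t|$.
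\end{itemize}

An \emph{isotopy} will mean a jointly continuous family $h_t$, $0\le t\le1$, of homeomorphisms of $\R^m$ with $h_0=\mathrm{id}$, all equal to the identity outside a compact set.

\begin{definition}
A pair $(\Omega',\Gamma')=(h_1(\Omega),h_1(\Gamma))$, where $h_t$ is an isotopy, is a \emph{deformation} of $(\Omega,\Gamma)$ if $\Omega'$ is of class $C^0$. It is an \emph{$\eps$-deformation} if moreover $|h_t(x)-x|<\eps$ for all $t,x$, and $h_t(x)=x$ whenever $\dist(x,\Gamma)\ge\eps$.
\end{definition}

Using $\Phi_t$ near $\Gamma$ and the identity elsewhere, we obtain for every $\eps>0$ an $\eps$-deformation in which $\Gamma'$ is smooth. Hence $\R^m\setminus\Gamma$ has two components, each with boundary $\Gamma$. The bounded one, $W_\Gamma$, is homeomorphic to the interior of a compact smooth manifold. The integer $\chi(W_\Gamma)$ is unchanged by deformations. It equals $1$ if $m=2$, and $\frac12\chi(\Gamma)$ if $m$ is odd.

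We need two theorems of Hopf \cite[\S\S6, 7]{Milnor}. If $\Gamma$ is smooth, then its unit normal, directed out of $W_\Gamma$, has degree $\chi(W_\Gamma)$. Also, maps $\Gamma\to\Sph^{m-1}$ of equal degree are homotopic.

Cover $\Gamma$ by finitely many open balls $O_i$ centred on $\Gamma$, with unit vectors $n_i$ such that $n_i\in\mcG(P)$ for all $P\in\Gamma\cap O_i$ and $n_i\cdot\nabla\rho_\Omega>0$ in $O_i\setminus\partial\Omega$. Let $\{\alpha_i\}$ be a subordinate smooth partition of unity near $\Gamma$. By (A), the \emph{canonical field} of \cite{BZ},
\begin{equation}\label{canon}
G_0=\frac{\sum_i\alpha_in_i}{|\sum_i\alpha_in_i|},
\end{equation}
is well defined near $\Gamma$ and is a pseudonormal field on $\Gamma$. The next lemma is a componentwise version of \cite[Theorem 6.1, Proposition 6.2]{BZ}.

\begin{lemma}\label{necessary}
The image of a continuous pseudonormal field $G:\Gamma\to\Sph^{m-1}$ meets every open hemisphere. If $\chi(W_\Gamma)\ne0$, then $G$ is surjective.
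\end{lemma}

\begin{proof}
Since $\Omega$ is connected it lies on one side of $\Gamma$, so either $G$ or $-G$ points into $W_\Gamma$ at every point. Let $\zeta\in\Sph^{m-1}$. In the first case $\zeta\cdot G>0$ at a minimum point of $\zeta\cdot x$ on $\Gamma$, and in the second case this holds at a maximum point.

By (A), $G$ and $G_0$ are nowhere antipodal on $\Gamma$. Hence $G$ is homotopic to $G_0|_\Gamma$, and so to $G_0\circ\Phi_t|_\Gamma$ for small $t>0$. On the smooth hypersurface $\Phi_t(\Gamma)$ we have $G_0\cdot\nabla\rho_\Omega>0$. Thus $G_0$ is homotopic there to a unit normal field, and has degree $\pm\chi(W_\Gamma)$. If this is nonzero, then $G$ is not null-homotopic and is therefore onto.
\end{proof}

\section{Prescribing the gradient of a defining function}\label{sec:grad}

From here to the end of Proposition \ref{generic}, $\Gamma$ is smooth and $\eps>0$ is fixed. Let $d$ be the signed distance to $\Gamma$, positive on the side of $\Omega$. Let $N=\{|d|\le r\}$, where $0<r<\eps$ is so small that $N$ is a tubular neighbourhood of $\Gamma$ meeting no other component of $\partial\Omega$. For $u\in C(N)$ put
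\[
\Omega_u=(\Omega\setminus N)\cup\{u>0\},\qquad \Gamma_u=\{u=0\}.
\]
We call $u$ \emph{attainable} if $ud>0$ on $\partial N$ and some isotopy $h_t$, equal to the identity outside $N$ and with $\max_{t,x}|h_t(x)-x|<\eps$, takes $(\Omega,\Gamma)$ to $(\Omega_u,\Gamma_u)$. Let $\F$ be the set of attainable functions that are smooth and have no critical point in $N$. Note that $d\in\F$.

\begin{lemma}\label{slide}
Let $\rho\in\F$, and let $X$ be a smooth vector field on $N$ with $X\cdot\nabla\rho>0$. There exists $\delta>0$ such that every $u\in C(N)$ which satisfies $|u-\rho|\le\delta$ and is strictly increasing along the integral curves of $X$ is attainable.
\end{lemma}

\begin{proof}
For small $s>0$ the flow of $X$ identifies $\Gamma_\rho\times[-s,s]$ with a neighbourhood of $\Gamma_\rho$ in the interior of $N$. Choose $\delta$ less than the minimum of $|\rho|$ outside $\Gamma_\rho\times(-s,s)$. There $u$ and $\rho$ have the same sign. Hence $u$ has exactly one zero $\phi(y)\in(-s,s)$ on the fibre over $y\in\Gamma_\rho$, and $\phi$ is continuous.

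The piecewise affine maps of the fibres that fix $\pm s$ and send $0$ to $t\phi(y)$ form an isotopy taking $(\Omega_\rho,\Gamma_\rho)$ to $(\Omega_u,\Gamma_u)$. Its displacement tends to zero with $s$. So for small $s$ its composition with the isotopy for $\rho$ has displacement less than $\eps$.
\end{proof}

\begin{definition}
A set $Z\subset\R^m$ is \emph{$\eta$-fragmented} if it is a finite union of pairwise disjoint compact sets, its \emph{pieces}, each of diameter less than $\eta$. We write $Z^\delta=\{x:\dist(x,Z)\le\delta\}$.
\end{definition}

\begin{lemma}\label{union}
If $Z$ is $\eta$-fragmented, there exists $\delta>0$ such that $Z^\delta\cup Z'$ is $\eta$-fragmented for every $\delta$-fragmented set $Z'$.
\end{lemma}

\begin{proof}
Choose $\delta<\eta$ so that the pieces of $Z$ have diameter less than $\eta-4\delta$ and are more than $3\delta$ apart. A piece of $Z'$ meets the closed $\delta$-neighbourhood of at most one piece of $Z$. If it meets one, merge it with that neighbourhood. The resulting sets are disjoint and have diameter less than $\eta$.
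\end{proof}

\begin{lemma}\label{corrugate}
There is a constant $C=C(m)$ with the following property. For every $w\in C_c^\infty(\R^m,\R^m)$ and $\delta>0$ there are a smooth function $g$ with $\supp g\subset\supp w$ and a $\delta$-fragmented set $Z$ such that
\[
|g|<\delta\ \text{ and }\ |\nabla g|\le C|w|+\delta\ \text{ in }\R^m,\qquad |\nabla g-w|<\delta\ \text{ outside }Z.
\]
\end{lemma}

\begin{proof}
Suppose first that $w=ae_i$, where $a$ is scalar and $e_i$ is a coordinate vector. Put $J=2^m$. Taking products of partitions of unity on the line, we find smooth $\phi_1,\dots,\phi_J\ge0$ with sum $1$, each supported in a locally finite union of disjoint closed cubes of diameter less than $\delta$. Fix a smooth $1$-periodic function $s$, depending only on $m$, with $s'=1$ outside $[0,\frac1{2J}]+\mathbb Z$. For $\lambda>0$ define
\[
g(x)=\lambda a(x)\sum_{j=1}^J\phi_j(x)\,s\Big(\frac{x_i}{\lambda}-\frac jJ\Big).
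\]
Then, uniformly as $\lambda\to0$,
\[
g=O(\lambda),\qquad \nabla g=w\sum_{j=1}^J\phi_j\,s'\Big(\frac{x_i}{\lambda}-\frac jJ\Big)+O(\lambda).
\]
The closed sets $S_j=\{x: x_i/\lambda-j/J\in[0,\frac1{2J}]+\mathbb Z\}$, $1\le j\le J$, are pairwise disjoint. Therefore
\[
Z=\supp a\cap\bigcup_{j=1}^J(S_j\cap\supp\phi_j)
\]
is $\delta$-fragmented. Outside $Z$ we have $\nabla g=w+O(\lambda)$. Taking $\lambda$ small proves this case, with the constant $\max|s'|$.

In general write $w=\sum_i a_ie_i$. Apply the first case to the terms one after another, with parameters $\delta_i<\delta/m$ in place of $\delta$, and add the resulting functions. By Lemma \ref{union}, each $\delta_i$ can be chosen so small that the union of the exceptional sets obtained so far remains $\delta$-fragmented. Thus $C=m\max|s'|$ will do.
\end{proof}

We can now make the gradient follow a given homotopy, and reach its end outside a fragmented set.

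\begin{proposition}\label{follow}
Let $\rho\in\F$, and let $\xi_t:N\to\R^m\setminus\{0\}$, $0\le t\le1$, be a homotopy with $\xi_0=\nabla\rho$. For every $\eta>0$ there exist $\rho'\in\F$, a continuous $\tau:N\to[0,1]$ and an $\eta$-fragmented set $Z$ such that
\[
|\nabla\rho'(x)-\xi_{\tau(x)}(x)|<\eta\ \text{ for all }x\in N,\qquad \tau=1\ \text{ on }N\setminus Z.
\]
\end{proposition}

\begin{proof}
We may assume that $2\eta<\min_{t,x}|\xi_t(x)|$. Put $\theta=\eta/(3C+3)$. Choose $0=t_0<\dots<t_l=1$ so that $|\xi_s-\xi_t|<\theta$ on $N$ whenever $s,t\in[t_k,t_{k+1}]$. We construct $\rho_k\in\F$, continuous $\tau_k:N\to[0,t_k]$ and $\eta$-fragmented sets $Z_k$ such that
\begin{align}
&|\nabla\rho_k-\xi_{\tau_k}|<\eta&&\text{on }N,\label{inda}\\
&\tau_k=t_k\ \text{ and }\ |\nabla\rho_k-\xi_{t_k}|<\theta&&\text{on }N\setminus Z_k.\label{indb}
\end{align}
The case $k=l$ is the assertion. We start with $\rho_0=\rho$, $\tau_0=0$, $Z_0=\emptyset$.

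Given these objects for some $k<l$, take $\delta$ for $Z_k$ as in Lemma \ref{union}. Let $\psi:\R^m\to[0,1]$ be smooth, zero near $Z_k$ and one outside $Z_k^\delta$. Choose $w_0\in C_c^\infty(\R^m,\R^m)$ with
\[
|w_0-(\xi_{t_{k+1}}-\nabla\rho_k)|<\theta/2\quad\text{on }N,
\]
and put $w=\psi w_0$. By \eqref{indb}, $|w|<3\theta$ on $N$. Lemma \ref{corrugate}, with a parameter $\delta'\le\min(\delta,\theta/2)$, gives $g$ and $Z'$, where $|\nabla g|<(3C+1)\theta$ on $N$. Set
\[
\rho_{k+1}=\rho_k+g,\qquad \tau_{k+1}=\tau_k+(t_{k+1}-t_k)\psi,\qquad Z_{k+1}=Z_k^\delta\cup Z'.
\]
The set $Z_{k+1}$ is $\eta$-fragmented. Near $Z_k$ neither $\rho_k$ nor $\tau_k$ has changed. On $N\setminus Z_k$ we have $\tau_{k+1}\in[t_k,t_{k+1}]$, and so
\[
|\nabla\rho_{k+1}-\xi_{\tau_{k+1}}|\le|\nabla g|+|\nabla\rho_k-\xi_{t_k}|+|\xi_{t_k}-\xi_{\tau_{k+1}}|<(3C+3)\theta=\eta.
\]
This gives \eqref{inda} for $k+1$. On $N\setminus Z_{k+1}$ we have $\psi=1$ and $|\nabla g-w_0|<\theta/2$, which gives \eqref{indb} for $k+1$.

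Finally, \eqref{inda} implies that $|\nabla\rho_k|>\eta>|\nabla g|$, so that $\nabla\rho_k\cdot\nabla\rho_{k+1}>0$. Lemma \ref{slide}, with $X=\nabla\rho_k$, shows that $\rho_{k+1}\in\F$ if $\delta'$ is small enough.
\end{proof}

\section{Labelling by transverse directions}\label{sec:label}

We now fix a compact set $N_0\subset N$ and assume that
\begin{equation}\tag{H}
\nabla d:N\to\Sph^{m-1}\text{ is homotopic to a map that is constant on }N_0.
\end{equation}
By Hopf's theorems, (H) holds with $N_0=N$ if $\chi(W_\Gamma)=0$. It always holds if $N_0$ is the part of $N$ lying over the complement of an open disc in $\Gamma$, because every degree is realized by a map that is constant outside the disc.

\begin{definition}
Let $V\subset\Sph^{m-1}$ be finite. A \emph{$V$-labelling} for $\rho\in\F$ is a family of compact, possibly empty, sets $F_v$, $v\in V$, with union $N_0$, such that no three have a common point and
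\[
v\cdot\nabla\rho>0\quad\text{on }F_v.
\]
Points of $F_v$ are said to carry the label $v$. An \emph{edge} of the labelling is a pair $e=\{a,b\}$, $a\neq b$, for which the \emph{interface} $I_e=F_a\cap F_b$ is nonempty.
\end{definition}

The two vectors of an edge are not antipodal, and hence are linearly independent.

\begin{lemma}\label{first}
If $V$ meets every open hemisphere, then some $\rho\in\F$ has a $V$-labelling.
\end{lemma}

\begin{proof}
Let $\kappa=\min_{|\zeta|=1}\max_{v\in V}v\cdot\zeta\in(0,1]$, and fix $v_0\in V$. By (H) there is a homotopy of unit vector fields $\xi_t$ on $N$ with $\xi_0=\nabla d$ and $\xi_1=v_0$ on $N_0$. Choose $\eta<\kappa/2$ such that $|\xi_t(x)-\xi_s(y)|<\kappa/2$ whenever $|x-y|\le\eta$ and $|t-s|\le\eta$. Proposition \ref{follow} gives $\rho\in\F$, $\tau$ and $Z$.

Let $Z_1,\dots,Z_p$ be the nonempty intersections of the pieces of $Z$ with $N_0$. Pick points $x_i\in Z_i$ and an integer $k>1/\eta$. For $1\le j\le k$ choose $v_{ij}\in V$ with $v_{ij}\cdot\xi_{j/k}(x_i)\ge\kappa$, taking $v_{ik}=v_0$. Give the label $v_{ij}$ to
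\[
Z_{ij}=\{x\in Z_i:\ (j-1)/k\le\tau(x)\le j/k\},
\]
and the label $v_0$ to the closure $Y$ of $N_0\setminus Z$.

On $Z_{ij}$ we have $v_{ij}\cdot\nabla\rho\ge\kappa-\kappa/2-\eta>0$. On $Y$ we have $\tau=1$, so that $v_0\cdot\nabla\rho>0$ there, and $Y$ can meet $Z_{ij}$ only for $j=k$. Hence no point carries more than two labels.
\end{proof}

Lemma \ref{first} already suffices for constructing nowhere Lipschitz boundaries. The rest of this section serves to control which edges occur.

Given a labelling, order each edge $e=\{a,b\}$ and put
\[
\sigma_e=\dist(\cdot,F_a)-\dist(\cdot,F_b),\qquad M_e(\beta)=\{x\in F_a\cup F_b:|\sigma_e(x)|\le\beta\}.
\]
Thus $\sigma_e$ is $2$-Lipschitz, $\sigma_e\le0$ on $F_a$ and $\sigma_e\ge0$ on $F_b$. The compact sets $M_e(\beta)$ decrease to $I_e$ as $\beta\to0$. For small $\beta$ they are therefore pairwise disjoint, and $M_e(\beta)$ meets no $F_v$ with $v\notin e$.

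\begin{lemma}\label{widen}
Let $\rho\in\F$ have a $V$-labelling. For each of its edges $e$ let $E_e\supset e$ be a compact subset of an open hemisphere. Then some $\rho'\in\F$ has a $V$-labelling with no new edges such that, for each of its edges $e$, we have $c\cdot\nabla\rho'>0$ on the interface of $e$ for all $c\in E_e$.
\end{lemma}

\begin{proof}
Choose unit vectors $\zeta_e$ with $c\cdot\zeta_e>0$ for all $c\in E_e$. Choose pairwise disjoint neighbourhoods $O_e$ of the $I_e$, open in $N$, such that $v\cdot\nabla\rho>0$ on $O_e$ for both $v\in e$, and $O_e\cap F_v=\emptyset$ for $v\notin e$. Take $\beta>0$ with $M_e(\beta)\subset O_e$ for all $e$. Let $\psi_e:N\to[0,1]$ be continuous, supported in $O_e$ and equal to one on $M_e(\beta)$. Define
\[
\xi_t=\nabla\rho+t\sum_e\psi_e\,(\zeta_e-\nabla\rho).
\]
On $O_e$ we have $v\cdot\xi_t>0$ for both $v\in e$, and outside these sets $\xi_t=\nabla\rho$. Hence $\xi_t$ never vanishes, and $v\cdot\xi_t>0$ on $F_v$. Also $\xi_1=\zeta_e$ on $M_e(\beta)$.

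Apply Proposition \ref{follow} with $\eta<\beta$. If $\eta$ is small enough, then by compactness
\begin{itemize}
\item[(a)] $v\cdot\nabla\rho'>0$ on $F_v$, and also on $M_e(\beta)$ if $v\in e$;
\item[(b)] $c\cdot\nabla\rho'>0$ on $M_e(\beta)\setminus Z$ for all $c\in E_e$.
\end{itemize}

It remains to move the interfaces off $Z$. No piece of $Z$ meets both $\{\sigma_e=-\beta\}$ and $\{\sigma_e=\beta\}$. By Tietze's theorem there is therefore a continuous $q_e:M_e(\beta)\to[-1,1]$ which equals $-1$ where $\sigma_e=-\beta$, equals $1$ where $\sigma_e=\beta$, and takes only the values $\pm1$ on $Z\cap M_e(\beta)$. For $e=\{a,b\}$ relabel $M_e(\beta)$, using $a$ where $q_e\le0$ and $b$ where $q_e\ge0$. Leave all other points as they were.

The old and new labels agree on $M_e(\beta)\cap\{|\sigma_e|=\beta\}$, so the new sets are compact. By (a) they form a labelling for $\rho'$. Its interfaces are the sets $\{q_e=0\}$, on which (b) holds.
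\end{proof}

\begin{lemma}\label{closure}
Let $\K$ be a connected graph on a finite set $V\subset\Sph^{m-1}$ that spans $\R^m$, $m\ge3$, and suppose that each edge joins linearly independent vectors. Repeat the following operation for as long as it produces new edges: if $\{a,c\}$ and $\{c,b\}$ are edges and $a,b,c$ are linearly independent, add the edge $\{a,b\}$. Then in the end every linearly independent pair in $V$ is an edge.
\end{lemma}

\begin{proof}
Write $\sim$ for adjacency in the final graph. Some two edges with a common vertex span different planes, since otherwise, by connectedness, $V$ would lie in a plane. Hence there is a set $T$ of three linearly independent, pairwise adjacent vertices. Call a vertex $x$ \emph{linked} if $x\sim t$ for every $t\in T$ not parallel to $x$. The elements of $T$ are linked.

Suppose that $x$ is linked and $y\sim x$, and let $t\in T$ not be parallel to $y$. If $t\notin\Span(x,y)$, then $y\sim x\sim t$ gives $y\sim t$. Otherwise choose $t'\in T\setminus\Span(x,y)$. By the first case $y\sim t'\sim t$, and $y,t,t'$ are independent because $\Span(y,t)=\Span(x,y)$. So again $y\sim t$. Thus $y$ is linked, and by connectedness every vertex is.

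For independent $a,b\in V$, choose $t\in T\setminus\Span(a,b)$. Then $a\sim t\sim b$, whence $a\sim b$.
\end{proof}

\begin{proposition}\label{labelK}
Let $m\ge3$ and assume {\rm(H)}. Let $\K$ be a connected graph on a finite set $V\subset\Sph^{m-1}$ that meets every open hemisphere, each edge joining linearly independent vectors. Then some $\rho\in\F$ has a $V$-labelling all of whose edges are edges of $\K$.
\end{proposition}

\begin{proof}
The set $V$ spans $\R^m$. Let $\K=\K_0\subset\dots\subset\K_p$ be the graphs produced in Lemma \ref{closure}, one edge being added at a time. The labelling of Lemma \ref{first} has its edges in $\K_p$. It suffices to pass from a labelling with edges in $\K_i$, $i\ge1$, to one with edges in $\K_{i-1}$.

Let $e=\{a,b\}$ be the edge added to $\K_{i-1}$, and $c$ the vertex used in adding it. The independent vectors $a,b,c$ lie in an open hemisphere. If $e$ is an edge of the labelling, apply Lemma \ref{widen} with $E_e=\{a,b,c\}$, and $E_{e'}=e'$ for the other edges $e'$. If $e$ is still an edge, then for the new function and labelling we have $c\cdot\nabla\rho>0$ on $M_e(\beta)$ for small $\beta>0$. Replace $F_a$, $F_b$, $F_c$ by
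\[
F_a\cap\{\sigma_e\le-\beta\},\qquad F_b\cap\{\sigma_e\ge\beta\},\qquad F_c\cup M_e(\beta).
\]
For small $\beta$ this is again a labelling. The edge $e$ has disappeared, and the only possible new edges are $\{a,c\}$ and $\{c,b\}$, which belong to $\K_{i-1}$.
\end{proof}

\section{Rough deformations with few pseudonormals}\label{sec:rough}

Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, increasing and concave, with
\begin{equation}\label{modulus}
\omega(0)=0,\qquad \omega(t)/t\to\infty\ \text{ as }t\to0+.
\end{equation}
We say that a boundary component is \emph{of class $C^{0,\omega}$} if at each of its points \eqref{graph} holds, in suitable coordinates, with $|f(y')-f(z')|\le \mathrm{const}\cdot\omega(|y'-z'|)$. The choice $\omega(t)=t\log(1/t)$ for small $t$ gives H\"older continuity with every exponent less than one.

Perimeter is meant in the sense of De Giorgi. It is lower semicontinuous under $L^1$ convergence, and equals the boundary area for smooth sets. A domain has finite perimeter near a Lipschitz point.

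\begin{proposition}\label{generic}
Let $\rho\in\F$. Let $U_1,\dots,U_J$ be relatively open sets covering $N$, and $n_1,\dots,n_J$ unit vectors with $n_j\cdot\nabla\rho>0$ on $\overline{U_j}$. For $P\in N$ let $\Lambda(P)$ be the convex cone generated by those $n_j$ with $P\in\overline{U_j}$. Then there is an attainable $u$ such that $\Omega_u$ is of class $C^0$, $\Gamma_u$ is of class $C^{0,\omega}$, and for every $P\in\Gamma_u$:
\begin{itemize}
\item[\rm(i)] every pseudonormal of $\Omega_u$ at $P$ belongs to $\Lambda(P)$;
\item[\rm(ii)] if $\Lambda(P)$ does not span $\R^m$, then $\Omega_u$ has infinite perimeter in every ball centred at $P$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1 (a complete space of defining functions).} Choose $\kappa>0$ with $n_j\cdot\nabla\rho>\kappa$ on $\overline{U_j}$ for all $j$. Let $X=\sum_j\alpha_jn_j$, where $\{\alpha_j\}$ is a smooth partition of unity subordinate to $\{U_j\}$, and let $\delta$ be given by Lemma \ref{slide}. Put
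\[
\Y_0=\{u\in C^\infty(N):\ |u-\rho|<\delta\text{ on }N,\ \ n_j\cdot\nabla u>\kappa\text{ on }\overline{U_j}\text{ for all }j\}.
\]
Let $\Y$ be the closure of $\Y_0$ in the Banach space with norm
\[
\|u\|_\omega=\max|u|+\sup_{x\ne y}\frac{|u(x)-u(y)|}{\omega(|x-y|)}.
\]
Then $\Y$ is a nonempty complete metric space. Each $u\in\Y$ increases at rate at least $\kappa$ along the integral curves of $X$, and so is attainable. Moreover
\[
u(x+tn_j)-u(x)\ge\kappa t\qquad\text{if }t>0\text{ and }[x,x+tn_j]\subset U_j.
\]
Hence near a point of $\Gamma_u\cap U_j$ the set $\Omega_u$ is the region above a graph in the direction $n_j$, with modulus of continuity $\kappa^{-1}\|u\|_\omega\,\omega$. The function defining the graph extends to $\R^{m-1}$ with the same modulus. Thus $\Omega_u$ is of class $C^0$, $\Gamma_u$ is of class $C^{0,\omega}$, and $\Gamma_u$ has Lebesgue measure zero. We show that (i) and (ii) hold for a residual set of $u\in\Y$.

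\smallskip
\emph{Step 2 (perturbations).} Let $D$ range over the open balls with rational centre and radius whose closures lie in the interior of $N$. Let $D'$ be the closed concentric ball of half the radius. Let $\Lambda(D)$ be the convex cone generated by those $n_j$ with $\overline{U_j}\cap\overline D\neq\emptyset$. If $P\in D'$ and $D$ is small enough, depending on $P$, then $\Lambda(D)=\Lambda(P)$.

Suppose that $u\in\Y_0$ vanishes at $P\in D'$. Let $\ell$ belong to the dual cone
\[
\Lambda(D)^*=\{\ell:\ell\cdot n\ge0\text{ for all }n\in\Lambda(D)\},
\]
and let $\psi\in C_c^\infty(D)$ be nonnegative and equal to one near $P$. For $R,\lambda>0$ put
\begin{equation}\label{pert}
u_\lambda(x)=u(x)+\lambda R\,\psi(x)\,s\big(\ell\cdot(x-P)/\lambda\big),
\end{equation}
where either $s=\arctan$, or $s=\sin$ and $\ell\perp\Lambda(D)$. In both cases $n_j\cdot\nabla u_\lambda\ge n_j\cdot\nabla u-O(\lambda)$ on $\overline{U_j}$, so that $u_\lambda\in\Y_0$ for small $\lambda$. The difference $u_\lambda-u$ is $O(\lambda)$ and has bounded gradient. By the concavity of $\omega$ and \eqref{modulus}, for fixed $R$,
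\[
\|u_\lambda-u\|_\omega=O\big(\lambda+\lambda/\omega(\lambda)\big)\to0\quad\text{as }\lambda\to0.
\]

\smallskip
\emph{Step 3 (proof of {\rm(i)}).} For $\ell\in\Lambda(D)^*$ let $\mathcal A(D,\ell)$ be the set of $u\in\Y$ that have a zero in $D'$ and for which there is a unit vector $n$ with $\ell\cdot n\le-1$ such that
\begin{equation}\label{nopair}
\text{no points }x,\ x+tn\in D\text{ with }t>0\text{ satisfy }u(x)>0>u(x+tn).
\end{equation}
The failure of \eqref{nopair} is an open condition on $(u,n)$. By the compactness of $D'$ and of the sphere, $\mathcal A(D,\ell)$ is therefore closed.

Let $u\in\Y_0\cap\mathcal A(D,\ell)$, and let $P\in D'$ be a zero of $u$. Use \eqref{pert} with $s=\arctan$ and $R>|\nabla u(P)|$. Then $u_\lambda(P)=0$, and for every unit $n$ with $\ell\cdot n\le-1$,
\[
n\cdot\nabla u_\lambda(P)=n\cdot\nabla u(P)+R\,\ell\cdot n<0.
\]
Thus $u_\lambda\notin\mathcal A(D,\ell)$. As $\Y_0$ is dense in $\Y$, the set $\mathcal A(D,\ell)$ is nowhere dense.

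Let $\ell$ run through a countable dense subset of each $\Lambda(D)^*$. Suppose that $u\in\Y$ violates (i), with a pseudonormal $n\notin\Lambda(P)$ at $P$. For small $D$ with $P\in D'$, \eqref{nopair} holds and $n$ lies outside the closed convex cone $\Lambda(D)$. By separation, one of the chosen $\ell$ satisfies $\ell\cdot n\le-1$. So $u$ belongs to one of countably many nowhere dense sets.

\smallskip
\emph{Step 4 (proof of {\rm(ii)}).} Suppose that $\Lambda(D)$ does not span $\R^m$, and let $k\in\mathbb N$. Let $\mathcal B(D,k)$ be the set of $u\in\Y$ that have a zero in $D'$ and for which $\Omega_u$ has perimeter at most $k$ in $D$. Since each $\Gamma_u$ has measure zero, the indicator function of $\Omega_u$ depends continuously in $L^1$ on $u\in\Y$. Hence $\mathcal B(D,k)$ is closed.

Let $u\in\Y_0$ vanish at $P\in D'$, and choose $j$ with $P\in U_j$. Use \eqref{pert} with $s=\sin$ and a unit vector $\ell\perp\Lambda(D)$. Take coordinates at $P$ with $e_1=\ell$ and $e_m=n_j$. Fix a closed cylinder $\Delta\times[-h,h]\subset U_j\cap\{\psi=1\}$ about $P$, with $u>0$ on its top and $u<0$ on its bottom. For small $\lambda$, the zero set of $u_\lambda$ in the cylinder is the graph of a smooth function $f_\lambda$ on $\Delta$. With $L=\max|\nabla u|$ we have $\partial_mu_\lambda=\partial_mu\in(0,L]$ there, so that
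\[
|\partial_1f_\lambda|=\frac{|\partial_1u+R\cos(y_1/\lambda)|}{\partial_mu}\ge\frac RL\,|\cos(y_1/\lambda)|-1.
\]
The lower limit of the area of this graph as $\lambda\to0$ is thus at least $|\Delta|\big(\frac{2R}{\pi L}-1\big)$, which exceeds $k$ for large $R$. Hence $\mathcal B(D,k)$ is nowhere dense.

Every $u\in\Y$ violating (ii) lies in some $\mathcal B(D,k)$. Baire's theorem completes the proof.
\end{proof}

We now return to an arbitrary bounded domain of class $C^0$. By a \emph{polygonal graph} we mean a finite union of great circle arcs in $\Sph^{m-1}$, each of length less than $\pi$. For instance, the $m$ arcs joining in succession the vertices of an inscribed regular simplex form a connected polygonal graph that meets every open hemisphere.

\begin{theorem}\label{construction}
Let $\Omega\subset\R^m$, $m\ge3$, be a bounded domain of class $C^0$, and $\Gamma$ a component of $\partial\Omega$. Let $K$ be a connected polygonal graph meeting every open hemisphere, $\omega$ a modulus as in \eqref{modulus}, $P_0\in\Gamma$ and $\eps>0$. Put $S=\emptyset$ if $\chi(W_\Gamma)=0$, and $S=B(P_0,\eps)$ otherwise. Then there is an $\eps$-deformation $(\Omega',\Gamma')$, with $\Gamma'$ of class $C^{0,\omega}$, such that for every $P\in\Gamma'\setminus S$:
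\begin{itemize}
\item[\rm(i)] the pseudonormals of $\Omega'$ at $P$ lie in a single great circle arc contained in $K$;
\item[\rm(ii)] $\Omega'$ has infinite perimeter in every ball centred at $P$.
\end{itemize}
\end{theorem}

\begin{proof}
Make $\Gamma$ smooth by an $\eps/2$-deformation, and use the setting of Section \ref{sec:grad} with $\eps/2$ in place of $\eps$. If $\chi(W_\Gamma)=0$, take $N_0=N$. Otherwise let $N_0$ be the part of $N$ over the complement of a small open disc in $\Gamma$, choosing the disc and $r$ so that $N\setminus N_0\subset S$. In both cases (H) holds.

Subdividing the arcs of $K$, we obtain a connected graph $\K$ whose edges are the pairs of endpoints of the resulting arcs. Its vertex set $V$ meets every open hemisphere, because a hemisphere that meets an arc of length less than $\pi$ contains one of its endpoints. Proposition \ref{labelK} gives $\rho\in\F$ and a labelling $(F_v)$ with edges in $\K$.

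Enlarge the $F_v$ to relatively open sets $U_v\subset N$. If this is done by a small enough amount, then $v\cdot\nabla\rho>0$ on $\overline{U_v}$, no three of the closures have a common point, and two closures meet only if the corresponding $F_v$ do. The compact set $N\setminus\bigcup_vU_v$ is disjoint from $N_0$. Cover it by finitely many further relatively open sets whose closures miss $N_0$, each equipped with a unit vector $n$ such that $n\cdot\nabla\rho>0$ on its closure.

Apply Proposition \ref{generic} to this covering of $N$, and put $(\Omega',\Gamma')=(\Omega_u,\Gamma_u)$. If $P\in\Gamma'\setminus S$, then $P\in N_0$, so that $\Lambda(P)$ is generated by a vertex or by an edge of $\K$. As $m\ge3$, it does not span $\R^m$. This gives (i) and (ii).
\end{proof}

\section{The topology of $\Gamma$ and the possible sets of pseudonormals}

By Lemma \ref{necessary}, if $\chi(W_\Gamma)\ne0$ then every continuous pseudonormal field on every deformation of $\Gamma$ is surjective. The remaining case is described by the following theorem.

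\begin{theorem}\label{directions}
Let $\Omega\subset\R^m$ be a bounded domain of class $C^0$, and $\Gamma$ a component of $\partial\Omega$ with $\chi(W_\Gamma)=0$. Let $A$ be any subset of $\Sph^{m-1}$.
\begin{itemize}
\item[\rm(i)] There is a deformation $(\Omega',\Gamma')$ with a continuous pseudonormal field $\Gamma'\to A$ if and only if some path component of $A$ meets every open hemisphere.
\item[\rm(ii)] There is a deformation $(\Omega',\Gamma')$ with $\mcG(\Gamma')\subset A$ if and only if $A$ contains a connected polygonal graph that meets every open hemisphere.
\end{itemize}
When these deformations exist, they can be taken to be $\eps$-deformations for any $\eps>0$, and in {\rm(i)} $\Gamma'$ can be taken smooth.
\end{theorem}

\begin{proof}
Note that $\chi(W_\Gamma)=0$ implies $m\ge3$.

(i) Necessity follows from Lemma \ref{necessary}, since $\Gamma'$ is path connected. Conversely, suppose that the path component $A_0$ meets every open hemisphere. By compactness, so does a finite subset of $A_0$. Take a path in $A_0$ through this subset, and cut it, at these and finitely many further points, into subpaths each of which lies in an open hemisphere. Let $V$ be the set of division points, and $\K$ the graph joining distinct consecutive ones. For each edge $e=\{a,b\}$ of $\K$ we have a path $\gamma_e:[0,1]\to A$ from $a$ to $b$ lying in an open hemisphere.

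Make $\Gamma$ smooth as in the previous proof, and take $N_0=N$. Apply Proposition \ref{labelK}, and then Lemma \ref{widen} with $E_e=\gamma_e([0,1])$. For the resulting function $\rho\in\F$ and labelling, and for small $\beta$, we have $c\cdot\nabla\rho>0$ on $M_e(\beta)$ for all $c\in E_e$. Define
\[
G=\gamma_e\Big(\frac{\sigma_e+\beta}{2\beta}\Big)\ \text{ on }M_e(\beta),\qquad G=v\ \text{ on }F_v\setminus\bigcup_eM_e(\beta).
\]
Then $G:N\to A$ is continuous and $G\cdot\nabla\rho>0$. Hence $G$ is a pseudonormal field on the smooth hypersurface $\Gamma_\rho$.

(ii) Sufficiency is contained in Theorem \ref{construction}. For necessity, take $O_i$ and $n_i$ as in \eqref{canon} for $\Gamma'$. Join $n_i$ to $n_j$ by the shorter arc whenever $O_i\cap O_j\cap\Gamma'\ne\emptyset$. By (A) these arcs are well defined and lie in $\mcG(\Gamma')$. Their union is connected because $\Gamma'$ is. By Lemma \ref{necessary} applied to $G_0$, every open hemisphere contains some $n_i$.
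\end{proof}

\section{Partial regularity and its failure}

\begin{theorem}\label{main}
Let $\Omega\subset\R^m$, $m\ge2$, be a bounded domain of class $C^0$, and $\Gamma$ a component of $\partial\Omega$. Let $\eps>0$, and let $\omega$ be a modulus as in \eqref{modulus}.
\begin{itemize}
\item[\rm(i)] If $\chi(W_\Gamma)\ne0$, then $\Gamma$ has Lipschitz points. More precisely, for every unit vector $n$ outside a finite union of hyperplanes, $\Gamma$ is a Lipschitz graph in the direction $n$ near one of its points.
\item[\rm(ii)] If $\chi(W_\Gamma)=0$, there is an $\eps$-deformation $(\Omega',\Gamma')$ in which $\Gamma'$ is of class $C^{0,\omega}$ and has no Lipschitz point. Indeed, $\Omega'$ has infinite perimeter in every ball centred on $\Gamma'$, and no point of $\Gamma'$ has three linearly independent pseudonormals.
\item[\rm(iii)] If $m\ge3$ and $P_0\in\Gamma$, then whatever the value of $\chi(W_\Gamma)$ there is an $\eps$-deformation in which $\Gamma'$ is of class $C^{0,\omega}$ and has no Lipschitz point outside $B(P_0,\eps)$.
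\end{itemize}
\end{theorem}

\begin{proof}
Parts (ii) and (iii) follow from Theorem \ref{construction}, since $\chi(W_\Gamma)=0$ implies $m\ge3$.

For (i) we argue as in \cite[Lemma 7.1, Theorem 7.1]{BZ}. Let $n$ lie in none of the finitely many proper subspaces spanned by subsets of the vectors $n_i$ in \eqref{canon}. By Lemma \ref{necessary}, $n=G_0(P)$ for some $P\in\Gamma$. The vectors $n_i$ with $\alpha_i(P)>0$ therefore span $\R^m$, and $n$ is an interior point of the cone that they generate.

By (A), all unit vectors within some angle $\theta\in(0,\pi/2)$ of $n$ are pseudonormals at $P$ with respect to one ball. A line in such a direction meets $\Gamma$ at most once in that ball. So the function representing $\Gamma$ in the direction $n$ is Lipschitz near the origin, with constant $\cot\theta$. Extending it to a Lipschitz function on $\R^{m-1}$ and shrinking the ball gives the result.
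\end{proof}

\begin{corollary}
A bounded domain $\Omega\subset\R^m$ of class $C^0$ is isotopic to a domain $\Omega'$ of class $C^0$ without Lipschitz points if and only if $\chi(W_\Gamma)=0$ for every component $\Gamma$ of $\partial\Omega$. For $m=3$ this means that every component is a torus. When the condition holds, the isotopy can be taken arbitrarily small, and one may require either $\overline{\Omega'}\subset\Omega$ or $\overline\Omega\subset\Omega'$.
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{main}(i). For sufficiency, replace $\Omega$ by $\Omega_t$ with small $t>0$ or $t<0$, as in (B). Then apply Theorem \ref{main}(ii) to each boundary component, with $\eps$ much smaller than $|t|$.
\end{proof}

\begin{remark}
The conclusions of Theorem \ref{main}(ii) are sharp in two respects. The second condition in \eqref{modulus} is clearly needed. Also, `three' cannot be replaced by `two', since every boundary component has a point with more than one pseudonormal \cite[Lemma 7.3]{BZ}.

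The infinite perimeter shows that $\Gamma'$ cannot be flattened near any point even by a bi-Lipschitz map.
\end{remark}

\begin{remark}\label{error}
For $m=3$ and $\Gamma$ a torus, Theorem \ref{main}(ii) contradicts \cite[Theorem 7.3]{BZ}. Step 1 of the proof there claims that, on a smooth approximating torus, the image of a canonical field has nonempty interior in $\Sph^2$. To show this, the field is carried to the round torus, for which the claim is true, by an orthogonal map that depends on the base point. Such a transport does not preserve the property of having an image with empty interior; for example, it takes locally constant fields to nonconstant ones. The statement of that theorem is correct for all components other than tori, by Theorem \ref{main}(i), and we have made no use of it.
\end{remark}

The following example shows directly, without Sections \ref{sec:grad}--\ref{sec:rough}, that the claim in that step is false.

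\begin{example}\label{torus}
In $\R^3$ let $v_j=e_j$ for $j=1,2,3$, and $v_{j+3}=-v_j$, with indices modulo $6$. The points $p_j=v_1+\dots+v_j$ are the vertices of a hexagon formed by edges of the unit cube. Put
\begin{align*}
H_j&=\{x:(x-p_j)\cdot(2v_j+v_{j+1})=0\},\\
Q_j(x)&=\big((x-p_j)\cdot v_{j+1}\big)^2+2\big((x-p_j)\cdot v_{j+2}\big)^2.
\end{align*}
If $x-p_j$ has coordinates $(a,b,c)$ in the basis $v_j,v_{j+1},v_{j+2}$, then $Q_j=b^2+2c^2$ and $Q_{j+1}=c^2+2a^2$. On $H_j$ we have $b=-2a$, and so
\begin{equation}\label{half}
Q_{j+1}=\tfrac12Q_j\quad\text{on }H_j.
\end{equation}
Near the side $[p_{j-1},p_j]$ let $\phi_j$ be the function that is affine on lines parallel to $v_j$, equals $0$ on $H_{j-1}$ and equals $1$ on $H_j$. For small $\mu>0$ consider the six tubes
\[
T_j=\{0\le\phi_j\le1,\ \ Q_j\le\mu(1+\tfrac12\phi_j)\}
\]
around the sides, and let $\Omega$ be the interior of their union. Each $T_j$ widens in the direction $v_j$. Nevertheless, by \eqref{half}, its end $\{Q_{j+1}\le\frac34\mu\}\cap H_j$ lies strictly inside the beginning $\{Q_{j+1}\le\mu\}\cap H_j$ of the next tube. Thus $\Omega$ is a solid torus, bounded by six lateral surfaces and six flat annuli.

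The vector $v_j$ is a pseudonormal on the lateral surface of $T_j$. This includes the two rims, near which $\Omega$ is the union or the intersection of two regions lying above graphs in the direction $v_j$. Both $v_j$ and $v_{j+1}$ are pseudonormals on the open annulus in $H_j$. Use the direction $v_j$ on the lateral surface of $T_j$ and on that annulus. With sufficiently small balls, \eqref{canon} then gives a canonical field whose values, in a whole neighbourhood of $\partial\Omega$, lie in the six quarter circles joining $v_j$ to $v_{j+1}$.
\end{example}

\end{document}
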